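\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}

\title[Optimal Matchings of PL Curves]{A Short Proof of the Canonical Form for Optimal Matchings of PL Curves in $\reals^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In \cite{LRK}, Lahiri, Robinson and Klassen showed how to align two piecewise linear (PL) curves in $\reals^N$ exactly, with respect to the square root velocity metric of Srivastava et al \cite{SKJJ}. The breakpoints of the two curves divide the unit square into blocks, each block carries a weight, and an alignment is a monotone path across the square. Their main result (Theorem 6, in Section 7 of \cite{LRK}) says that some optimal path is a succession of pieces of two rigid types, called P-segments and N-segments, and it restricts the change of slope from one P-segment to the next. Their matching algorithm is a search through paths of this form.

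The proof in \cite{LRK} has two stages. First, a PL optimal matching is shown to exist, using a description of the closed orbits of the reparametrization group. Then this matching is put into canonical form by nine lemmas and a two-variable maximization, with separate deformations for the various ways in which a path can pass from block to block.

The goal of this paper is to prove the whole theorem from a single variation. We record only how much width and height a path spends in each block, and maximize over these finitely many numbers. At a maximum, let $\alpha_i$ be the value earned per unit of width in column $i$ of the grid, and $\beta_j$ the value earned per unit of height in row $j$. We call these numbers {\it prices}. The variation shows that the weights satisfy
$$W_{ij}\leq\sqrt{\alpha_i\beta_j}$$
on every block that could be used without violating monotonicity. Each clause of the theorem is an instance of this inequality:
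\begin{itemize}
\item On the blocks that are actually used, equality holds and the slope is $\alpha_i/\beta_j$. This gives the slope rules for P-segments.
\item An unused column or row has price zero. This gives the sign conditions for N-segments.
\item Applied to the two corner blocks between successive P-segments, it gives the two bounds on the change of slope.
\end{itemize}
The existence of an optimal matching comes out of the same argument, and no theory of closed orbits is needed. Apart from basic facts about the Lebesgue integral, we use only compactness in finite dimensions and the Cauchy-Schwarz and arithmetic-geometric mean inequalities.

Several later papers are related to the theorem, although we know of no proof of it other than the original one. Bruveris \cite{Bruveris} gives another treatment of the closed orbits and proves that optimal matchings exist for $C^1$ curves. Needham and Kurtek \cite{NK} and Bauer et al \cite{BCKKNP} treat PL curves under other elastic metrics by appealing to \cite{LRK}. Billig \cite{Billig} derives the slopes within a single row or column from the Cauchy-Schwarz inequality, for a restricted class of paths.

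The language of our proof is borrowed from unbalanced optimal transport. The ``plans'' of Section 3 are essentially the semi-couplings of Chizat et al \cite{CPSV}, in the discrete form used by Bauer, Hartman and Klassen \cite{BHK} to compare surfaces, with a monotonicity constraint added. The price inequality corresponds to the constraint in the dual problem for the Hellinger-Kantorovich distance \cite{CPSV,LMS} (see also \cite[Proposition 3.9]{FMS}), and our Lemma \ref{Prices} is a form of complementary slackness. Cristinelli and Iglesias \cite{CI} have identified the square root velocity distance with this transport distance for convex plane loops. The use of the Cauchy-Schwarz inequality within one block is taken from \cite{LRK}. What we add is the observation that such prices exist for the monotone problem, where the feasible set need not be convex, and that they account for the entire canonical form. No result from any of these papers is assumed.

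The paper is arranged as follows. In Section 2, we recall the definitions. In Section 3, we bound the matching problem by a finite dimensional one. In Section 4, we state and prove the theorem, and Section 5 works out a family of examples. We do not discuss the algorithm of \cite{LRK}.

\section{Preliminaries on Matchings of Piecewise Linear Functions}

The definitions in this section are those of \cite{LRK}. Let $I=[0,1]$. Let $\tilde\Gamma$ be the set of absolutely continuous, weakly increasing maps of $I$ onto itself, and let $\Gamma$ consist of those whose derivative is positive a.e. For $q\in L^2(I,\reals^N)$ and $\lambda\in\tilde\Gamma$, put $q*\lambda=(q\circ\lambda)\sqrt{\lambda'}$. We write $d$ for the $L^2$ distance, $[q]$ for the $L^2$ closure of $\{q*\lambda:\lambda\in\Gamma\}$, and $d([q_1],[q_2])$ for the infimum of $d$ over $[q_1]\times[q_2]$.

Fix continuous PL functions $f_1,f_2:I\to\reals^N$, and let $q_1,q_2$ be their square root velocity functions, given by $q=f'/\sqrt{|f'|}$ (and $q=0$ where $f'=0$). There are subdivisions $0=s_0<\dots<s_m=1$ and $0=t_0<\dots<t_n=1$ such that $q_1$ has a constant value $u_i$ on $(s_{i-1},s_i)$ and $q_2$ has a constant value $v_j$ on $(t_{j-1},t_j)$. Set
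$$a_i=s_i-s_{i-1},\qquad b_j=t_j-t_{j-1},\qquad W_{ij}=u_i\cdot v_j.$$
The lines $s=s_i$ and $t=t_j$ are the {\it gridlines}, the points $(s_i,t_j)$ are the {\it vertices}, and $G_{ij}=[s_{i-1},s_i]\times[t_{j-1},t_j]$ is the {\it block} of {\it weight} $W_{ij}$. We often identify this block with the pair $(i,j)$, and say that it lies in {\it column} $i$ and {\it row} $j$. It is {\it positive} if $W_{ij}>0$.

A {\it matching} is a pair $\gamma=(\gamma_1,\gamma_2)\in\tilde\Gamma\times\tilde\Gamma$, viewed as a path from $(0,0)$ to $(1,1)$. It is {\it optimal} if $q_1*\gamma_1\in[q_1]$, $q_2*\gamma_2\in[q_2]$, and $d(q_1*\gamma_1,q_2*\gamma_2)=d([q_1],[q_2])$. A {\it segment} is a restriction of $\gamma$ to a closed subinterval. A segment {\it crosses} a block if it spends a parameter interval of positive length there.

\medskip
{\bf Definition of {\it P-segment}:} A P-segment is an injective PL segment with the following properties.
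\begin{enumerate}
\item[(P1)] It starts at the lower left corner of a positive block, ends at the upper right corner of a positive block, and meets no vertex in between.
\item[(P2)] It is linear in each block $G_{ij}$ that it crosses, with a slope denoted by $H_{ij}$. If $W_{ij}>0$, then $0<H_{ij}<\infty$. If $W_{ij}\leq0$, then $H_{ij}=0$ when it enters through the left edge, and $H_{ij}=\infty$ when it enters through the lower edge.
\item[(P3)] If $G_{ij}$ is a positive block that it crosses and $G_{kl}$ is the next such block, then
$$\frac{H_{kl}}{H_{ij}}=\left(\frac{W_{kl}}{W_{ij}}\right)^2\text{ if }j=l,\qquad
\frac{H_{kl}}{H_{ij}}=\left(\frac{W_{ij}}{W_{kl}}\right)^2\text{ if }i=k.$$
\end{enumerate}
By (P2), the two blocks in (P3) always share a row or a column. Thus (P2) and (P3) collect the six rules that are listed in \cite{LRK} one gridline at a time.

\medskip
{\bf Definition of {\it N-segment}:} An N-segment joins a vertex $(s_i,t_j)$ to a different vertex $(s_{k-1},t_{l-1})$, where $i<k$ and $j<l$. It is linear and horizontal on the first half of its parameter interval, and linear and vertical on the second half. (If one leg has length zero, the other takes up the whole interval.) In addition, the weights must satisfy
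\begin{equation}\label{Ncond}
W_{pr}\leq0\quad\text{whenever }i\leq p\leq k,\ \ j\leq r\leq l,\ \text{ and }\ (i<p<k\text{ or }j<r<l).
\end{equation}
Pairs $(p,r)$ that do not index a block are ignored here.

\section{Reduction to a Finite Dimensional Problem}

Let $\gamma$ be a matching, and put $E(\gamma)=\langle q_1*\gamma_1,q_2*\gamma_2\rangle$. The preimage of a point under $\gamma_1$ is an interval, on which $\gamma_1'=0$ a.e., and the integral of $\gamma_1'$ over $\gamma_1^{-1}((s_{i-1},s_i))$ is $a_i$. Hence $\|q_1*\gamma_1\|^2=\sum_i|u_i|^2a_i=\|q_1\|^2$. The same remarks apply to $\gamma_2$, so
\begin{equation}\label{dist}
d(q_1*\gamma_1,q_2*\gamma_2)^2=\|q_1\|^2+\|q_2\|^2-2E(\gamma).
\end{equation}
They also show that the parameters at which $\gamma$ is on a gridline contribute nothing to $E(\gamma)$. So, if $Z_{ij}$ is the open interval (possibly empty) on which $\gamma$ is in the interior of $G_{ij}$, then
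\begin{equation}\label{energy}
E(\gamma)=\sum_{i,j}W_{ij}\int_{Z_{ij}}\sqrt{\gamma_1'\gamma_2'}.
\end{equation}

Write $(i,j)\leq(k,l)$ if $i\leq k$ and $j\leq l$. A {\it chain} is a set of pairs, any two of which are comparable in this order.

\medskip
{\bf Definition of {\it plan}:} A plan is a pair $(x,y)$ of $m\times n$ arrays of non-negative numbers such that
$$\sum_jx_{ij}\leq a_i\ \text{ for all }i,\qquad\sum_iy_{ij}\leq b_j\ \text{ for all }j,$$
and whose {\it support} $K=\{(i,j):x_{ij}+y_{ij}>0\}$ is a chain of positive blocks (possibly empty). Its {\it value} is
$$F(x,y)=\sum_{i,j}W_{ij}\sqrt{x_{ij}y_{ij}}.$$

The set of plans is a finite union of compact polytopes, one for each chain of positive blocks. Hence $F$ attains a maximum $M$ on it. A plan of value $M$ is called {\it maximal}.

\begin{lemma}\label{PlanOfMatching}
Given a matching $\gamma$, put $x_{ij}=\int_{Z_{ij}}\gamma_1'$ and $y_{ij}=\int_{Z_{ij}}\gamma_2'$ if $W_{ij}>0$, and put $x_{ij}=y_{ij}=0$ otherwise. Then $(x,y)$ is a plan, and $E(\gamma)\leq F(x,y)\leq M$.
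\end{lemma}

\begin{proof}
Since $\gamma$ is monotone, the pairs with $Z_{ij}\neq\emptyset$ form a chain. For fixed $i$, the sets $Z_{ij}$ are disjoint subsets of $\gamma_1^{-1}((s_{i-1},s_i))$, so $\sum_jx_{ij}\leq a_i$. Likewise $\sum_iy_{ij}\leq b_j$. Now discard the terms of \eqref{energy} with $W_{ij}\leq0$, and apply the Cauchy-Schwarz inequality to the others.
\end{proof}

\begin{lemma}\label{Criterion}
A PL matching $\gamma$ with $E(\gamma)=M$ is optimal.
\end{lemma}

\begin{proof}
By \eqref{dist} and Lemma \ref{PlanOfMatching}, we have $d^2\geq\|q_1\|^2+\|q_2\|^2-2M$ on the product of the two $\Gamma$-orbits, and hence on its closure $[q_1]\times[q_2]$. Since $\gamma$ attains this bound, it remains to see that $q_k*\gamma_k\in[q_k]$ for $k=1,2$.

For $0<\epsilon<1$, the map $\lambda_\epsilon(z)=(1-\epsilon)\gamma_k(z)+\epsilon z$ belongs to $\Gamma$, and the functions $q_k*\lambda_\epsilon$ are uniformly bounded. As $\epsilon\to0$, they converge a.e.\ to $q_k*\gamma_k$. Indeed, on an interval where $\gamma_k$ is constant they tend to $0$, and on an interval where $\gamma_k$ has positive slope, $q_k$ is continuous at $\gamma_k(z)$ for all but finitely many $z$. By dominated convergence, they converge in $L^2$.
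\end{proof}

\section{Statement and Proof of Main Theorem}

The following is Theorem 6 of \cite{LRK}. Statement (3) is equivalent to the table of four intervals given there.

\begin{thm}\label{Main}
Let $f_1,f_2:I\to\reals^N$ be continuous PL functions. There exist an optimal matching $\gamma$ and a partition of $I$ into finitely many subintervals such that:
\begin{enumerate}
\item The restriction of $\gamma$ to each subinterval is a P-segment or an N-segment.
\item No two consecutive restrictions are N-segments.
\end{enumerate}
Moreover, every optimal matching has the following property.
\begin{enumerate}
\item[(3)] Suppose a P-segment ending at $(s_i,t_j)$ is followed, either at once or after an N-segment, by a P-segment starting at $(s_{k-1},t_{l-1})$. Let $A=W_{ij}$, $B=W_{kl}$, $C=W_{il}$, $D=W_{kj}$, and define $\mu>0$ by $H_{kl}=\mu^2H_{ij}$. Then
$$\mu\geq\frac{D^2}{AB}\ \text{ if }D>0,\qquad\text{and}\qquad\mu\leq\frac{AB}{C^2}\ \text{ if }C>0.$$
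In particular, if $C,D>0$ and $CD>AB$, then no optimal matching contains such a pair of P-segments.
\end{enumerate}
\end{thm}

\begin{proof}
We first attach prices to a maximal plan. We then draw this plan as a path, and read off the three statements.

\begin{lemma}\label{Prices}
Let $(x,y)$ be a maximal plan with support $K$. Put $e_{ij}=W_{ij}\sqrt{x_{ij}y_{ij}}$, and define
$$\alpha_i=\frac1{a_i}\sum_je_{ij},\qquad\beta_j=\frac1{b_j}\sum_ie_{ij}.$$
\begin{enumerate}
\item[(a)] If $(k,l)$ is a block and $K\cup\{(k,l)\}$ is a chain, then $W_{kl}\leq\sqrt{\alpha_k\beta_l}$.
\item[(b)] If $(i,j)\in K$, then $x_{ij},y_{ij}>0$, and the ratio $H_{ij}=y_{ij}/x_{ij}$ satisfies
$$\alpha_i=W_{ij}\sqrt{H_{ij}},\qquad\beta_j=W_{ij}/\sqrt{H_{ij}}.$$
\item[(c)] If $(i,j)\in K$, then $\sum_rx_{ir}=a_i$ and $\sum_py_{pj}=b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prices are non-negative, so in (a) we may assume $W_{kl}>0$. Fix $\xi,\eta>0$, let $\epsilon>0$ be small, and alter the plan in two steps.

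First, multiply every $x_{kj}$ by $1-\epsilon\xi/a_k$ and every $y_{il}$ by $1-\epsilon\eta/b_l$. This multiplies the terms $e_{ij}$ in column $k$ by $\sqrt{1-\epsilon\xi/a_k}$ and those in row $l$ by $\sqrt{1-\epsilon\eta/b_l}$. So it lowers $F$ by $\frac\epsilon2(\alpha_k\xi+\beta_l\eta)+O(\epsilon^2)$.

Second, add $\epsilon\xi$ to $x_{kl}$ and $\epsilon\eta$ to $y_{kl}$. This raises $F$ by at least $\epsilon W_{kl}\sqrt{\xi\eta}$, since $\sqrt{(X+X')(Y+Y')}\geq\sqrt{XY}+\sqrt{X'Y'}$ for non-negative numbers, by the Cauchy-Schwarz inequality.

The result is again a plan: the first step made room for the second, and the new support is $K\cup\{(k,l)\}$. By maximality, letting $\epsilon\to0$ gives $2W_{kl}\sqrt{\xi\eta}\leq\alpha_k\xi+\beta_l\eta$. Taking the infimum over $\xi\eta=1$ proves (a).

In particular, (a) applies to each $(i,j)\in K$, and shows that $\alpha_i,\beta_j>0$ for these pairs. Summing over $K$, and using (a) and the arithmetic-geometric mean inequality, we obtain
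\begin{equation}\label{squeeze}
\begin{split}
F(x,y)&\leq\sum_K\sqrt{\alpha_ix_{ij}\,\beta_jy_{ij}}
\leq\frac12\sum_K(\alpha_ix_{ij}+\beta_jy_{ij})\\
&\leq\frac12\Big(\sum_i\alpha_ia_i+\sum_j\beta_jb_j\Big).
\end{split}
\end{equation}
By the definition of the prices, the last expression is $F(x,y)$. So all three inequalities are equalities. The third gives (c). The second gives $\alpha_ix_{ij}=\beta_jy_{ij}$ on $K$, so $x_{ij}$ and $y_{ij}$ are both positive and $H_{ij}=\alpha_i/\beta_j$. The first then gives $W_{ij}^2=\alpha_i\beta_j$ on $K$, and (b) follows.
\end{proof}

{\bf Proof of Statements (1) and (2):} Fix a maximal plan $(x,y)$ with support $K$. For $(i,j)\in K$, let $L_{ij}$ be the line segment from
$$S_{ij}=\Big(s_{i-1}+\sum_{r<j}x_{ir},\ t_{j-1}+\sum_{p<i}y_{pj}\Big)\quad\text{to}\quad T_{ij}=S_{ij}+(x_{ij},y_{ij}).$$
It lies in $G_{ij}$ and has slope $H_{ij}\in(0,\infty)$, so only its endpoints can be on gridlines. To treat the two ends of the path along with the rest, set $\hat K=K\cup\{(0,0),(m+1,n+1)\}$, $T_{00}=(s_0,t_0)$, and $S_{m+1,n+1}=(s_m,t_n)$.

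Let $(i,j)<(k,l)$ be consecutive members of the chain $\hat K$. We will join $T_{ij}$ to $S_{kl}$, using two observations.

First, condition \eqref{Ncond} holds. Indeed, a block $(p,r)$ with $(i,j)\leq(p,r)\leq(k,l)$ is comparable with every member of $K$, so $W_{pr}\leq\sqrt{\alpha_p\beta_r}$ by Lemma \ref{Prices}(a). If $i<p<k$, then column $p$ misses $K$, so $\alpha_p=0$. Likewise, if $j<r<l$, then $\beta_r=0$.

Second, we can locate the two points. If $i=k$, then $T_{ij}$ and $S_{kl}$ have the same $s$-coordinate, which is strictly between $s_{i-1}$ and $s_i$ because $x_{ij},x_{kl}>0$. If $i<k$, then $(i,j)$ is the last member of $\hat K$ in its column and $(k,l)$ is the first in its column. In this case, by Lemma \ref{Prices}(c), the two $s$-coordinates are $s_i$ and $s_{k-1}$. The $t$-coordinates behave in the same way. This leaves three cases.

{\bf Case 1:} $j=l$. Join the points by a horizontal line segment, possibly of length zero. It meets no horizontal gridline. The blocks it crosses are the $G_{pj}$ with $i<p<k$, which it enters from the left, and which have weight $\leq0$ by \eqref{Ncond}. By Lemma \ref{Prices}(b), $W_{ij}/\sqrt{H_{ij}}=\beta_j=W_{kl}/\sqrt{H_{kl}}$. This is the first rule in (P3).

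{\bf Case 2:} $i=k$. Join the points by a vertical line segment. The situation is symmetric to Case 1, and $W_{ij}\sqrt{H_{ij}}=\alpha_i=W_{kl}\sqrt{H_{kl}}$ is the second rule in (P3).

{\bf Case 3:} $i<k$ and $j<l$. The points are the vertices $(s_i,t_j)$ and $(s_{k-1},t_{l-1})$. If they are different, join them by moving horizontally and then vertically. By \eqref{Ncond}, this is an N-segment once it is parametrized as in the definition.

The $L_{ij}$ and their joins form a monotone polygonal path from $(0,0)$ to $(1,1)$. The first and last joins fall under Case 3. Each of the stretches between successive Case 3 joins starts at the lower left corner of a block of $K$ and ends at the upper right corner of a block of $K$. It consists of segments $L_{ij}$ and joins from Cases 1 and 2, so it meets no other vertex. Parametrized at constant speed, it therefore satisfies (P1), (P2) and (P3).

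Assigning consecutive subintervals of $I$ to these P-segments and N-segments gives a PL matching $\gamma$ satisfying (1). It satisfies (2) because any two joins are separated by some $L_{ij}$. Finally, in \eqref{energy} the joins contribute $0$, and $L_{ij}$, being traversed linearly, contributes $W_{ij}\sqrt{x_{ij}y_{ij}}$. Thus $E(\gamma)=M$, and $\gamma$ is optimal by Lemma \ref{Criterion}.

\medskip
{\bf Proof of Statement (3):} Now let $\gamma$ be any optimal matching. By \eqref{dist}, all optimal matchings have the same value of $E$, which we have just found to be $M$. So the plan $(x,y)$ attached to $\gamma$ by Lemma \ref{PlanOfMatching} is maximal. Let $K$ be its support.

The given P-segments cross the positive blocks $G_{ij}$ and $G_{kl}$ linearly, with finite positive slopes. Hence these blocks belong to $K$, and the two slopes are the ratios $H_{ij}$ and $H_{kl}$ of Lemma \ref{Prices}. Between these blocks $\gamma$ stays on gridlines, so every member of $K$ is $\leq(i,j)$ or $\geq(k,l)$. Therefore each of $(k,j)$ and $(i,l)$ is comparable with every member of $K$, and parts (a) and (b) of Lemma \ref{Prices} give
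$$D\leq\sqrt{\alpha_k\beta_j}=\sqrt{AB\mu},\qquad C\leq\sqrt{\alpha_i\beta_l}=\sqrt{AB/\mu}.$$
These are the required bounds. If $C,D>0$, multiplying them gives $CD\leq AB$. This proves Theorem \ref{Main}.
\end{proof}

\section{Examples}

Take $N=m=n=2$ and $s_1=t_1=\frac12$, with $u_1=(1,0)$, $u_2=(0,1)$, $v_1=(1,c)$ and $v_2=(c,1)$. Then $W_{11}=W_{22}=1$ and $W_{12}=W_{21}=c$. At the central vertex, $A=B=1$ and $C=D=c$. Note that \eqref{squeeze} holds for any plan and any non-negative numbers $\alpha_i,\beta_j$ satisfying $W_{ij}\leq\sqrt{\alpha_i\beta_j}$ on its support, so prices can be used to certify optimality.

If $c\leq1$, taking all prices equal to $1$ shows that $M\leq1$. So the diagonal, which consists of two P-segments, is optimal. The case $c=1$ shows that $CD=AB$ can occur in Statement (3). The case $c=-2$ shows that the exclusion of $CD>AB$ does require the hypothesis $C,D>0$, which is implicit in \cite{LRK}.

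If $c>1$, the diagonal is excluded by Statement (3). Up to symmetry, every chain is contained in $\{(1,1),(2,1),(2,2)\}$, and the prices $\alpha_1=\beta_2=1/c$, $\alpha_2=\beta_1=c$ show that $M\leq\frac12(c+1/c)$. This value is attained by the single P-segment through the points
$$(0,0),\qquad\Big(\frac12,\frac1{2c^2}\Big),\qquad\Big(1-\frac1{2c^2},\frac12\Big),\qquad(1,1),$$
whose slopes $c^{-2}$, $1$, $c^2$ are the ratios $\alpha_i/\beta_j$.

\end{document}
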